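\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\car}{\mathfrak{c}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Coregular modules in positive characteristic]{Irreducible modules of
simple groups with polynomial invariants in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let a simple algebraic group $G$ act irreducibly on a vector space $V$ over an
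algebraically closed field $k$. In characteristic $0$, the cases in which
$k[V]^G$ is a polynomial ring were listed by Kac, Popov and Vinberg. We obtain
the complete list in every characteristic $p>0$. It gains two infinite series
and three single modules, and it loses some classical entries at explicitly
given primes.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simply connected simple algebraic group over an algebraically
closed field $k$ of characteristic $p$, and let $V=L(\om)$ be a nontrivial
irreducible $G$-module with highest weight $\om$. We write
$\pi\colon V\to V\git G=\spec k[V]^G$ for the quotient map. The module $V$ is
called \emph{coregular} if $k[V]^G$ is a polynomial ring, or, equivalently, if
$V\git G$ is nonsingular. In characteristic $0$ such modules have been known
since 1976.

\begin{theorem}[Kac-Popov-Vinberg, \cite{KPV}]
Let $p=0$. Then $V$ is coregular if and only if, up to a graph automorphism, it
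occurs in the upper part of Table~\ref{Tab}.
\end{theorem}

For finite irreducible groups the corresponding modular problem was solved by
G.~Kemper and G.~Malle \cite{KM}. For simple groups, many individual modules
are known to stay coregular when $p>0$, by the work of M.~Demazure \cite{Dem},
P.~Levy \cite{Levy}, and S.~Garibaldi and R.~Guralnick \cite{GG15},
\cite[\S11]{GG22}. As far as we know, a classification has not been available
for any $p>0$. One obstacle is that the classical methods use slices, or the
formula for the sum of the degrees of basic invariants proved by F.~Knop
\cite{Knop}. Neither is at hand when stabilizers contain unipotent elements or
are not reduced. Another obstacle is that the answer changes. For instance,
$\mathfrak{psl}_n$ is not coregular when $p\,|\,n$ and $n\geq5$, see
\cite[\S3]{GG22}.

From now on $p>0$. The prime $p$ is \emph{special} if the Dynkin diagram has an
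edge of multiplicity $p$. Let $X$ be the weight lattice. Put $X'=pX$ if $p$ is
not special. If $p$ is special, let $X'$ consist of the $\mu$ with
$p\,|\,\langle\mu,\alpha^\vee\rangle$ for all short roots $\alpha$. A module
with $\om\in X'$ is pulled back along the Frobenius map or a special isogeny,
and this does not affect the invariants. So \emph{we always assume that
$\om\notin X'$}. Fundamental weights $\om_i$ and coordinates $e_i$ are those of
Bourbaki, and $q>1$ denotes a power of $p$.

\begin{table}[ht]
\caption{Entries with $\om\in X'$ are to be ignored.}\label{Tab}
\begin{tabular}{l|l}
Group and highest weight & Coregular exactly when\\ \hline
$A_{n-1}$: $\om_1,\ \om_2,\ 2\om_1$ & always\\
$A_1$: $3\om_1,\ 4\om_1$;\quad $A_2$: $3\om_1$;\quad $A_5,A_6,A_7$: $\om_3$ & always\\
$A_{n-1}$: $\om_1+\om_{n-1}$ & $p\nmid n$ or $n\leq4$\\
$A_7$: $\om_4$ & $p\ne3$\\
$A_8$: $\om_3$ & $p\ne2,5$\\
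$Spin_n$ ($n\geq5$): $e_1$;\quad (half-)spin with $n\leq14$ & always\\
$Spin_n$ ($n\geq5$): $e_1+e_2$ & $p\ne2$, or $4\nmid n$, or $n=8$\\
$Spin_n$ ($n\geq5$): $2e_1$ & $p\nmid n$\\
$D_8$: $\om_8$ & $p\ne3,5$\\
$C_n$: $\om_1,\ 2\om_1$;\quad $C_3$: $\om_3$ & always\\
$C_n$: $\om_2$ & $p\nmid n$ or $n\leq4$\\
$C_4$: $\om_4$ & $p\ne3$\\
$G_2$: $\om_1,\ \om_2$;\quad $F_4$: $\om_4$;\quad $E_6$: $\om_1$;\quad $E_7$: $\om_7$ & always\\
$F_4,E_6,E_7$: the highest root & $p\geq5$\\
$E_8$: the highest root & $p\geq7$\\ \hline
$A_{n-1}$: $\om_1+q\om_1,\ \om_1+q\om_{n-1}$ & always\\
$A_3$ with $p=3$, $B_2$ with $p=5$: $\om_1+\om_2$ & always\\
$C_4$ with $p=3$: $\om_3$ & always
\end{tabular}
\end{table}

We call $V$ \emph{listed} if, up to a graph automorphism, it occurs in the left
column of Table~\ref{Tab}. This column comes from the determination of generic
stabilizers by R.~Guralnick and R.~Lawther.

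\begin{theorem}[\cite{GL}, \S1.1 and Tables 1.1--1.3]\label{T:GL}
If $\dim V>\dim G$, then a general vector has a finite stabilizer in $G(k)$.
The stabilizer of a general line is noncentral if and only if $V$ is listed. If
$V$ is not listed, then $\dim V>\dim G$, and the stabilizer of a general vector
in $G(k)$ acts trivially on $V$.
\end{theorem}

We prove the following classification.

\begin{theorem}\label{T:main}
Let $p>0$ be arbitrary. The module $V$ is coregular if and only if it is listed
and satisfies the condition in the right column of Table~\ref{Tab}.
\end{theorem}

\begin{corollary}
If $V$ is coregular, then a general line in $V$ has a noncentral stabilizer.
For $p\geq7$ the converse holds as well, except for the modules
$(A_{n-1},\om_1+\om_{n-1})$, $(Spin_n,2e_1)$ and $(C_n,\om_2)$ with $p\,|\,n$.
\end{corollary}

In place of slices we use the vanishing of the Chow groups of open subsets of
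an affine space. It forces every vector fixed by a nontrivial torus to lie on a
nonstable subvariety of codimension at most $2$. This condition can be tested
on the weights of $V$, whatever the characteristic.

Section~\ref{S:prelim} contains the facts about weights and stable points that
we need. Two obstructions to coregularity are established in
Section~\ref{S:obstr}. Sections~\ref{S:notA} and~\ref{S:A} show that unlisted
modules are never coregular. Section~\ref{S:listed} treats the listed modules
and completes the proof of Theorem~\ref{T:main}.

\section{Preliminaries}\label{S:prelim}

We may assume that $k$ is uncountable. Fix a maximal torus $T$ with Weyl group
$W$, and let $R$ be the number of roots. Weights are counted with
multiplicities, and $\nu(V)$ is the number of nonzero weights of $V$.

Call $V$ \emph{basic} if $\om$ is $p$-restricted and, for special $p$, is
supported on the short simple roots. If $V$ is not basic, then $V=A\otimes B$,
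where $A$ is basic and $B$ is a nontrivial irreducible module with weights in
$X'$ \cite{St}. Therefore
\begin{equation}\label{E:tensor}
\nu(V)\geq\dim B\cdot\#\{\text{weights of $A$ outside $X'$}\}\geq|O_A||O_B|,
\end{equation}
where $O_A$ and $O_B$ are the $W$-orbits of the highest weights of $A$ and $B$.

If $V$ is basic and $p$ is not special, then every dominant $\mu\leq\om$ is a
weight of $V$ \cite{Pre}. The only exception is the listed module $(G_2,\om_1)$
for $p=2$. If $p$ is special, a basic module is irreducible and restricted for
the subgroup generated by the short root subgroups \cite[\S11]{St}, so the same
statement holds for the system of short roots. The few weight multiplicities
used below follow from the dimensions in \cite{Lu}.

Let $\la\ne0$ be a cocharacter of $T$. A weight $\mu$ is \emph{active} if
$\langle\mu,\la\rangle\ne0$ and \emph{negative} if $\langle\mu,\la\rangle<0$.
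Let $R_\la$ be the number of active roots, and put
$$\delta(\la)=\dim V_{\la<0}-R_\la/2.$$
The subspace $V_{\la\geq0}$ is preserved by a parabolic subgroup of codimension
$R_\la/2$. Hence $G\cdot V_{\la\geq0}$ is closed, of codimension at least
$\delta(\la)$. A vector is \emph{stable} if its orbit is closed and its
stabilizer is finite. By the Hilbert-Mumford criterion, the complement of the
set $V^s$ of stable vectors is the union of the finitely many sets
$G\cdot V_{\la\geq0}$.

The first part of the next lemma is a form of the weight counting in \cite{GL}.

\begin{lemma}\label{L:count}
Let $O$ be a $W$-stable multiset of nonzero weights.
\begin{enumerate}
\item At least $|O|R_\la/2R$ members of $O$ are active.
\item In types $B_\ell$, $C_\ell$, and in type $D_\ell$ with $\ell$ odd, if no
member of $O$ has a zero coordinate, then at least $|O|/4$ members are negative.
\item Let $\delta(\la)\leq2$. If $-\la\in W\la$, or the type is $D_\ell$ with
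$\ell\geq3$, then $\nu(V)\leq2R+8R/R_\la$. In type $E_6$ one has
$\nu(V)\leq3R+12R/R_\la$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a root length for which the proportion of active roots is at least
$R_\la/R$. Given $\mu\in O$, take a root $\alpha$ of this length with
$s_\alpha\mu\ne\mu$. If $w\alpha$ is active, so is $w\mu$ or $ws_\alpha\mu$.
Now average over $w\in W$.

(2) Let $\la=(a_1,\dots,a_\ell)$ with $a_i\ne0$. Half of the $\mu\in O$ satisfy
$\mu_ia_i<0$. Pair such a $\mu$ with the weight $\mu'$ obtained by changing the
signs of all the other coordinates. Then $\mu+\mu'$ is negative.

(3) If $-\la\in W\la$ or $O=-O$, half of the active members are negative. In
type $D$ the orbits with $O\ne-O$ fall under (2). So
$\dim V_{\la<0}\geq\nu(V)R_\la/4R$. In $W(E_6)$ there is an element with
$1+w+w^2=0$, so at least a third of the active weights are negative.
\end{proof}

The following is V.~L.~Popov's stability criterion \cite{Pop}.

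\begin{lemma}\label{L:stable}
A $G$-module $M$ with a composition factor of dimension greater than $\dim G$
has stable vectors.
\end{lemma}
\begin{proof}
An equality $M=G\cdot M_{\la\geq0}$ passes to subquotients, so let $M$ be
irreducible. By Theorem~\ref{T:GL} a general orbit is affine of dimension
$\dim G$. If it is not closed, its boundary has dimension $\dim G-1$. Since
$\dim M\git G=\dim M-\dim G$, the vectors with infinite stabilizer then contain
an invariant divisor dominating $M\git G$. But $G$ has no characters, so every
invariant divisor is the zero set of an invariant.
\end{proof}

\section{Two obstructions to coregularity}\label{S:obstr}

In characteristic $0$, the relation between smoothness of $V\git G$ and the
size of the nonstable locus was studied by D.~Edidin, M.~Satriano and
S.~Whitehead \cite{ESW}. Our first obstruction is of this kind.

\begin{theorem}\label{T:chow}
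Let $V$ be coregular. Let $S\subseteq T$ be a nontrivial torus such that $V^S$
contains a vector $v$ which is stable for $C_G(S)/S$. Then $S$ has a
cocharacter $\la\ne0$ with
$$\delta(\la)\leq\codim G\cdot V_{\la\geq0}\leq2.$$
In particular, $T$ has such a cocharacter.
\end{theorem}
\begin{proof}
We use equivariant Chow groups with rational coefficients. The action on $V^s$
is proper, so $A^2_G(V^s)\simeq A^2(\pi(V^s))$ by \cite[Theorem~3]{EG}, which
allows nonreduced stabilizers. This group is zero, because $\pi(V^s)$ is open
in an affine space. Let $Z$ be the union of the components of $V\setminus V^s$
of codimension at most $2$. The other components do not affect $A^2_G$, so the
equivariant Chern class $c_2(\g)$ vanishes on $V\setminus Z$. Its pullback to
$A^2_S(\{v\})$ is $-\sum_{\alpha>0}(\alpha|_S)^2\ne0$. Thus $v$ lies in a
component $G\cdot V_{\la\geq0}$ of $Z$.

Let $P$ be the parabolic subgroup of $\la$. The set
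$\{gP: g^{-1}v\in V_{\la\geq0}\}$ is nonempty, projective and $S$-stable, so it
has an $S$-fixed point. After replacing $\la$ by a conjugate, we may therefore
assume that $\la$ commutes with $S$ and $v\in V_{\la\geq0}$. As $v$ is stable
for $C_G(S)/S$, the cocharacter $\la$ lies in $S$. For $S=T$ take $v=0$.
\end{proof}

\begin{remark}\label{R:regular}
Suppose that no root vanishes on $S$. Then the hypothesis holds if some weights
of $V$ span the annihilator of $S$ and satisfy a linear relation with all
coefficients positive. One takes for $v$ a sum of corresponding weight vectors.
\end{remark}

The second obstruction is needed only in type $A$. It recovers Knop's formula
\cite{Knop} once wild stabilizers are excluded in codimension $1$.

\begin{theorem}\label{T:degrees}
Let $V$ be an unlisted $SL_n$-module, and replace $G$ by its image in $GL(V)$.
Assume that
\begin{enumerate}
\item $\codim V^x\geq\dim x^G+1$ for all nonzero $x\in\mathfrak{sl}_n$ with
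$x^p=0$;
\item $\codim V^u\geq\dim u^G+2$ for all $u$ of order $p$;
\item $\codim(V\setminus V^s)\geq2$.
\end{enumerate}
If $V$ is coregular with homogeneous basic invariants $f_1,\dots,f_r$, then
$$\sum\deg f_i=\dim V,\qquad\dim V\leq(3\dim G+1)/2,$$
and $\ker d\pi_v=\g v$ whenever $\g_v=0$. Conditions (1) and (2) both follow
from
\begin{equation}\label{E:rank}
\codim V^x\geq\dim x^G+2\quad\text{for all $x$ as in (1)}.
\end{equation}
\end{theorem}
\begin{proof}
We begin with the last assertion. Write $u=\exp x$ with the truncated
exponential. All $\exp tx$, $t\ne0$, are conjugate, and the operator
$(\exp tx-1)/t$ on $V$ specializes to $x$. So $\codim V^u\geq\codim V^x$.

Next, the stabilizer scheme of a general vector is trivial. By
Theorem~\ref{T:GL} and (1), we need only consider the finitely many classes of
noncentral $y\in\operatorname{Lie}T$ with $y^{[p]}=y$. The connected
centralizer of $y$ is a Levi subgroup with at most $p$ blocks, and the closure
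of $k^*y^G$ contains the corresponding nilradical. A general element $x$ of
this nilradical has $x^p=0$ and $\dim x^G=\dim y^G$. Hence
$\codim V^y\geq\codim V^x>\dim y^G$ (compare \cite{GG20}).

Suppose that the general point of an invariant prime divisor $D=\{h=0\}$ has a
nontrivial stabilizer. Nilpotent classes are stable under scaling, so by (1)
and (2) the vectors fixed by some $x$ or $u$ lie in codimension at least $2$.
Therefore $G\cdot(D\cap V^M)$ is dense in $D$ for some subgroup scheme
$M\simeq\mu_l$, where $l$ is a prime, possibly $p$. At a smooth point of $D$
fixed by $M$, the nonzero covector $dh$ is $M$-invariant. As $M$ is linearly
reductive, $dh$ does not vanish on $V^M$. So the irreducible set
$\overline{G\cdot V^M}$ strictly contains $D$ and equals $V$. This contradicts
the previous paragraph.

Thus the set $U$ of stable vectors with trivial stabilizer has a complement of
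codimension at least $2$. On $U$ the map $\pi$ is a principal bundle
\cite[Proposition~8.2]{BR}. Consider the form $df_1\wedge\dots\wedge df_r$ and
the contraction of the volume form of $V$ with a basis of $\g$. On $U$ they are
proportional and nowhere zero, so they differ by a constant factor. This proves
the statement on $d\pi_v$, and comparing degrees gives
$\sum(\deg f_i-1)=\dim G$. Finally, an irreducible module has no linear
invariant and at most one quadratic invariant up to a scalar. So
$3r-1\leq\dim V$, where $r=\dim V-\dim G$.
\end{proof}

Condition (3) can be checked with the following refinement of a bound from
\cite{ESW}.

\begin{lemma}\label{L:divisor}
Let $V$ be an unlisted $SL_n$-module such that $V\setminus V^s$ contains a
divisor. Then $\codim V^\la\leq R_\la+m$ for some $\la\ne0$ with $m$ distinct
entries, and $\nu(V)\leq2n^2$.
\end{lemma}
\begin{proof}
The image of the divisor has dimension $\dim V-\dim G-1$. Each closed orbit in
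the divisor has an infinite reductive stabilizer. It therefore contains a
vector whose stabilizer has a maximal torus $1\ne S\subseteq T$, and finitely
many $S$ occur. The stabilizer of this vector in $C_G(S)/S$ is finite. So for
some $S$
$$\dim V-\dim G-1\leq\dim V^S-\dim C_G(S)+\dim S.$$
A general $\la$ in $S$ has $m\geq\dim S+1$, which gives the first claim. Since
$R_\la\geq(m-1)(2n-m)\geq m(n-1)$, the second follows from
Lemma~\ref{L:count}(1).
\end{proof}

\begin{corollary}\label{C:bound}
If $n\geq5$ and an unlisted $SL_n$-module $V$ is coregular, then
$$\nu(V)\leq b_n:=\frac94n^2\cdot\frac{2n-1}{2n-2}.$$
\end{corollary}
\begin{proof}
By \cite[\S\S6--7]{GG20}, for each nonzero $x$ with $x^p=0$ there is an $e$
such that $e$ conjugates of $x$ generate $\mathfrak{sl}_n$ and
$e\dim x^G\leq\frac94n^2$. Since $V^{\mathfrak{sl}_n}=0$, we have
$\codim V^x\geq\dim V/e$. Also $\dim x^G\geq2n-2$. So $\nu(V)>b_n$ implies
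\eqref{E:rank}, and it implies (3) by Lemma~\ref{L:divisor}. This contradicts
the bound on $\dim V$ in Theorem~\ref{T:degrees}.
\end{proof}

\section{Unlisted modules in types other than $A$}\label{S:notA}

Let $V$ be unlisted. We show that $\delta(\la)\geq3$ for all $\la\ne0$, so that
$V$ is not coregular by Theorem~\ref{T:chow}. We may assume the bound of
Lemma~\ref{L:count}(3). It suffices to find $R_\la+5$ active members in a
multiset of weights of $V$ which is stable under $\mu\mapsto-\mu$.

In types $B_\ell$, $C_\ell$, $D_\ell$ we write $\la=(a_1,\dots,a_\ell)$ and let
$s$ be the number of nonzero entries. Let $N_m$ be the number of active weights
$\pm e_{i_1}\pm\dots\pm e_{i_m}$ with distinct indices. Then $N_1=2s$ and
$R_\la\leq N_1+N_2$.

\begin{lemma}\label{L:signed}
Let $\ell\geq3$.
\begin{enumerate}
\item If $V$ has weights $ae_1+be_2$ and $ce_1$ with $a>b>0$, $c>0$, then
$\delta(\la)\geq3$.
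\item If $\ell=4$, then $N_3-N_2+N_1\geq6$. If $\ell\geq5$, then
$N_3\geq N_2+8$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A pair of indices meeting the support of $\la$ carries at most four active
roots $\pm e_i\pm e_j$. It carries at least six active conjugates of
$ae_1+be_2$, and eight if $s=1$. The total excess is at least $6$, and the
conjugates of $ce_1$ account for $N_1$.

(2) At most two of the eight signed sums of three nonzero numbers vanish. Let
$\ell=4$, and let $N'$ count the active $\pm e_i\pm e_j$ with $i,j$ in the
support. For $s=1$ and $s=2$ the pair $(N_3,N_2)$ is $(24,12)$ and
$(16+4N',16+N')$, with $N'\geq2$. For $s=3$ we have $N_3\geq6+2N'$,
$N_2=12+N'$ and $N'\geq6$. For $s=4$ we have $N_3\geq24\geq N_2$. This gives
the first inequality, and also $N_3\geq N_2$. For $\ell\geq5$, summing over all
quadruples of indices gives $N_3\geq\frac{\ell-2}2N_2$, and $N_2\geq16$.
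\end{proof}

\emph{Case 1}: exceptional types. For $G_2,F_4,E_6,E_7,E_8$ the bounds on
$\nu(V)$ are $33$, $108$, $243$, $270$, $496$. By \eqref{E:tensor}, $V$ is
basic. In type $E_8$ it has the $2160$ conjugates of $\om_1$ as weights. In
type $E_7$ it has the $576$ conjugates of $\om_2$ or the $756$ of $\om_6$. In
type $F_4$ it has the $144$ conjugates of $\om_3,\om_1,\om_4$. In type $E_6$ it
has either the $270$ conjugates of $\om_1+\om_6$ or, up to duality, the $243$
conjugates of $\om_3,\om_6$ together with further nonzero weights, since
$\dim L(\om_3)\geq324$. Each of these exceeds the bound.

In type $G_2$ the weights include the roots, the doubled short roots, and one
more orbit. This is the orbit of $\om$, or a second copy of the short roots if
$\om=2\om_1$. Each orbit has at least four active members, so
$\delta(\la)\geq4$.

\emph{Case 2}: type $B_2$. Orbits of length $4$ lie on the root lines, and
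orbits of length $8$ do not. One orbit of length $8$ and two of length $4$ give
at least $12$ active weights if $R_\la=6$, and $14$ if $R_\la=8$, which is
enough. A basic $V$ has such orbits. Indeed, either $\om\geq(2,1)$, or
$\om\geq(\frac32,\frac32)$, or $\om=(\frac32,\frac12)$, $p\ne5$ and
$\dim V=16$.

For nonbasic $V$ the bound $\nu(V)\leq26$ gives $|O_A|=|O_B|=4$. Then $O_A+O_B$
either has the form just considered or consists of two orbits of length $8$,
those of $(a+b,a)$ and $(a-b,a)$ with $a,b$ positive and rational. As
$b^2\ne2a^2$, a line through $0$ contains at most two of these $16$ weights.

\emph{Case 3}: types $B_\ell,C_\ell$ ($\ell\geq3$), $D_\ell$ ($\ell\geq4$), and
$V$ is not basic. If $O_A$ and $O_B$ both consist of multiples of the $e_i$,
apply Lemma~\ref{L:signed}(1). The bound on $\nu(V)$ is
$4\ell^2+8\ell^2/(2\ell-1)$ in types $B,C$ and $4\ell^2$ in type $D$. Up to
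triality, \eqref{E:tensor} leaves two other possibilities.

In the first, $\ell=3$ and the orbits have lengths $6$ and $8$. Then $O_A+O_B$
consists of an orbit of $24$ weights without zero coordinates and of $24$
further nonzero weights. By Lemma~\ref{L:count}, at least
$12+\frac23R_\la\geq R_\la+6$ are active. In the second, the type is $D_4$ and
the orbits have length $8$ and belong to different end nodes. On one of them
$\la$ takes each value at most four times, so at least $32$ weights are active.

\emph{Case 4}: types $B_\ell,C_\ell,D_\ell$ with $\ell\geq3$, including $D_3$,
where $V$ is basic and $\om$ has integer coordinates. Here dominance refers to
the system $D_\ell$.

Let the sum of the coordinates be odd. If $\om\geq2e_1+e_2$, use
Lemma~\ref{L:signed}(1). Otherwise $\om=e_1+\dots\pm e_m$ with $m\geq3$. For
$\ell\geq5$ use Lemma~\ref{L:signed}(2). For $\ell=4$ use the same lemma and
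the fact that $e_1$ has multiplicity at least $2$; this fails only for the
listed module of $C_4$ with $p=3$. For $\ell=3$ the only unlisted module is
$\wedge^3k^7$, which has $R_\la+N_3+N_1\geq R_\la+6$ active weights.

Let the sum be even. If $\om\geq2e_1+e_2\pm e_3$, the conjugates of $2e_1$ and
$e_1+e_2$ give at least $R_\la/2$ negative weights. Those of $2e_1+e_2\pm e_3$
give three more, by Lemma~\ref{L:count}(2) applied to three coordinates.
Otherwise $\om=e_1+\dots\pm e_m$ with $m\geq4$. For $\ell\geq5$ the weight
$e_1+e_2$ occurs and $N_4\geq8\binom{\ell-1}3\geq N_1+5$. For $\ell=4$ the type
is $B_4$, and there are at least $R_\la+N_4\geq R_\la+8$ active weights.

\emph{Case 5}: types $B_\ell$ ($\ell\geq3$), $D_\ell$ ($\ell\geq5$), where $V$
is basic and $\om$ has half-integer coordinates. For $D_4$, triality reduces
this situation to Case~4.

Suppose that $V$ is not a (half-)spin module. Then
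$(\frac32,\frac12,\dots,\pm\frac12)$ and a spin weight occur. For $B_\ell$ with
$\ell\geq4$, and for $D_5$, Lemma~\ref{L:count}(2) gives at least $R/2+3$
negative weights. For $D_\ell$ with $\ell\geq6$ we get $\nu(V)>4\ell^2$. For
$B_3$, the values of $\la$ on these $32$ weights form four groups of eight
signed sums. If $s=3$, each group has at most two zeros. If $s\leq2$, at most
two groups have zeros, four each. So at least $24$ weights are active.

Among the spin modules, the same two estimates leave only $B_7$, $B_8$ and
$D_9$. Let $d$ be the number of distinct nonzero $|a_i|$. The signed sums of
two distinct positive numbers are distinct, and those of four take each value
at most twice. So in type $B_\ell$ the number $z$ of inactive weights is at
most $2^{\ell-1}$, $2^{\ell-2}$, $2^{\ell-3}$ for $d\geq1$, $d\geq2$, $d\geq4$
respectively. This settles $B_8$, and $B_7$ with $d\geq4$. For $B_7$ with
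$d=2,3$ we have $R_\la\leq90$, which suffices. For $B_7$ with $d=1$, either
$z\leq48$ and $R_\la\leq70$, or $s=2$, $z=64$ and $R_\la=46$.

For $D_9$ let $|a_9|$ be the least of the $|a_i|$. If $a_9=0$, the count for
$B_8$ gives $96$ negative weights when $d\geq2$. It gives $64$ when $d=1$, and
then $R_\la/2\leq51$. Let $a_9\ne0$, and pair the weights $\mu$ by changing the
first eight signs. Each of the $64$ pairs with $\mu_9a_9<0$ has a negative
member. So does each of the other $64$ pairs, unless
$|\sum_{i\leq8}\mu_ia_i|\leq|a_9|/2$. The sign vectors satisfying this
inequality have the same parity, so they form an antichain. By Sperner's
theorem they make up at most $35$ pairs. Thus $\dim V_{\la<0}\geq93>R/2+2$.

\section{Unlisted modules in type $A$}\label{S:A}

Let $V$ be an unlisted module for $G=SL(E)$, $\dim E=n$. We assume that $V$ is
coregular and derive a contradiction. Unless stated otherwise,
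$\la=(x_1\geq\dots\geq x_n)$ with $\sum x_i=0$.

For nonbasic modules with $n\geq3$ we combine \eqref{E:tensor} with the
following count. A basic module other than $E$, $\wedge^2E$ and their duals has
more than $\binom n2$ weights outside $pX$. For $n\leq5$ it has at least
$\binom{n+1}2$, and for $n=4$ equality holds only for $S^2E$ and its dual. To
see this, count the conjugates of the highest weight and, if that weight is
$m\om_i$ with $m\geq2$, those of $m\om_i-\alpha_i$.

\emph{Case 1}: $n=2$. Here $\delta=\lfloor\dim V/2\rfloor-1$, so $\dim V$ is
$6$ or $7$ and $\delta=2$. The module is restricted or is a tensor product of
factors of dimensions $2$ and $3$. Hence $\codim V^x\geq3$ and
$\codim V^u\geq4$. Theorem~\ref{T:degrees} gives $\dim V\leq5$, a contradiction.

\emph{Case 2}: $n=3$. It is enough to find six negative weights. Each orbit of
a $3$-cycle on the nonzero weights contains one, so we may assume
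$\nu(V)\leq15$. Then $V$ is basic and, up to duality, $\om\geq2\om_1+\om_2$.
The weights $2e_3-e_1$, $2e_3-e_2$, $-2e_1$, $e_3$ are negative, and so is
$-2e_2$ or $2e_2-e_1$. A sixth comes from the orbit of $\om$, or from the
second copy of $e_3$ if $\om=2\om_1+\om_2$.

\emph{Case 3}: $n=4$ and $V$ is not basic. As $A_3=D_3$, we have
$\nu(V)\leq40$. So the factors have dimensions $\{6,6\}$, $\{4,10\}$ or
$\{4,6\}$. The first possibility is excluded by Lemma~\ref{L:signed}(1). In the
second, $p$ is odd and the weights have half-integer $D_3$-coordinates, so ten
are negative by Lemma~\ref{L:count}(2).

For the third, put $y_i=x_1+x_{i+1}$, so that $y_1\geq y_2\geq|y_3|$. Up to
duality, the values of $\la$ on the weights are $x_j\pm qy_i$ or $qx_j\pm y_i$.

Among the $x_j\pm qy_i$, the four numbers $x_j-qy_1$ are negative, because
$y_1\geq\frac23x_1$. So are $x_3-qy_2$, $x_4-qy_2$, and one of $x_2-qy_2$,
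$x_4+qy_2$. So are $x_4-q|y_3|$ and one of $x_3-q|y_3|$, $x_4+q|y_3|$. This
makes nine.

Now consider the $qx_j\pm y_i$. If $x_2<0$, each of $j=2,3,4$ gives three
negative values. Let $x_2\geq0\geq x_3$. If $x_3=x_4$, then $j=3,4$ give five
each. If $x_3>x_4$, then $j=4$ gives six, and $j=2,3$ together give at least
three. Finally, if $x_3>0$, then $V_{\la\geq0}\subseteq V_{\la'\geq0}$ for
$\la'=(1,1,1,-3)$, and $\delta(\la')=3$. In all cases
$\codim G\cdot V_{\la\geq0}\geq3$.

\emph{Case 4}: $n=4$ and $V$ is basic. By Case~4 of Section~\ref{S:notA}, up to
duality either $\om\geq2e_1-e_4$, or $\om=\om_1+\om_2$ with $p\ne3$, or
$\om=3\om_1$ with $p\geq5$. If $\om\geq2e_1-e_4$, then the seven weights $e_4$,
$2e_4-e_j$ ($j\leq3$) and $e_4+e_j-e_i$ ($i<j\leq3$) are negative. If $x_3>0$,
so are the three weights $e_4+e_i-e_j$. If $x_3\leq0$, so are $2e_3-e_1$ and
one of $e_3+e_2-e_1$, $2e_3-e_2$. Thus $\delta\geq3$.

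The two remaining modules have dimension $20$, and we apply
Theorem~\ref{T:degrees}. The nilpotent classes $211$, $22$, $31$, $4$ have
dimensions $6$, $8$, $10$, $12$. From
$E\otimes\wedge^2E=L(\om_1+\om_2)\oplus E^*$ one finds that their ranks on the
first module are at least $9$, $10$, $14$, $14$. On $S^3E$ they are at least
$10$, $10$, $14$, $14$. The last two classes occur only for $p\geq5$. So
\eqref{E:rank} holds.

The weights are the $2e_i+e_j$, the $-e_i$, and a last orbit, which consists of
the $-e_i$ or of the $3e_i$. Five weights are always negative: $2e_4+e_2$,
$2e_4+e_3$, $2e_3+e_4$, $-e_1$, and one in the last orbit. If $x_2\leq0$, add
$2e_2+e_4$. Add also $2e_2+e_3$ and $2e_3+e_2$ when $x_3<0$, and $2e_4+e_1$
when $x_3=0$, in which case $R_\la=10$. If $x_2>0$, add $-e_2$ and $2e_4+e_1$.
For regular $\la$ add also $-e_3$, $2e_2+e_4$, or a second weight of the last
orbit, according as $x_3$ is positive, zero or negative. Hence $\delta\geq2$,
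and condition (3) holds. We conclude that $\sum\deg f_i=20$.

Write $ijl$ for the weight $e_i+e_j+e_l$, and let
$v=v_{112}+v_{223}+v_{331}+v_{441}$ be a sum of nonzero weight vectors. These
four weights generate $X$, and no two differ by a root. So if $\xi v=0$ for
$\xi=(c_{ij})\in\g$, the diagonal of $\xi$ vanishes. The components of $\xi v$
of weights $442$, $443$, $334$, $224$, $122$, $113$, $234$, $114$, $124$, $134$
give in turn
$$c_{21}=c_{31}=c_{41}=c_{43}=c_{13}=c_{32}=c_{42}=c_{14}=c_{24}=c_{34}=0.$$
In $S^3E$ the weights $111$ and $222$ give $c_{12}=c_{23}=0$. In
$L(\om_1+\om_2)$ the weight $123$ does so: its weight space is the Cartan
subalgebra of a copy of $\mathfrak{sl}_3$, and $c_{12}$, $c_{23}$ multiply two
independent coroots.

So $\g_v=0$ and $\ker d\pi_v=\g v$. This kernel meets the span of the four
weight vectors in the $3$-dimensional space $\tor v$. Hence some $f_i$ is
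nonzero on that span. But the only relation between the four weights has
coefficients $2,8,5,9$, so $\deg f_i$ is divisible by $24$. This is a
contradiction.

\emph{Case 5}: $n\geq5$ and $V$ is not basic. We have $b_5<64$, and
$b_n<n\binom n2$ for $n\geq6$. By Corollary~\ref{C:bound}, $n=5$ and the
factors have dimensions $5$ and $10$. The rank of $x$ on $V$ is $\dim B$ times
its rank on $A$. If $x$ has rank $r$ on $E$, then $\dim x^G\leq r(9-r)$. The
classes $2111$ and $221$, of dimensions $8$ and $12$, have ranks $3$ and $4$ on
$\wedge^2E$, and all other classes have rank at least $6$ there. So
\eqref{E:rank} holds.

If no entry of $\la$ is repeated three times, then $\codim V^\la\geq30$ and
$R_\la+m\leq25$. Otherwise $\codim V^\la\geq20$ and $R_\la+m\leq17$. So
condition (3) holds by Lemma~\ref{L:divisor}. Theorem~\ref{T:degrees} gives
$50\leq36$, which is absurd.

\emph{Case 6}: $n\geq5$ and $V$ is basic. If $\om$ lies in the root lattice,
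the weights include the roots and the conjugates of $e_1+e_2-e_{n-1}-e_n$. At
least six of the latter are active by Lemma~\ref{L:count}(1), so $\delta\geq3$.

Otherwise either $\om$ is fundamental or, up to duality,
$\om\geq\om_{d+1}+\om_{n-1}$ with $1\leq d\leq n-3$. In the latter case
$\nu(V)\geq n\binom{n-1}{d+1}+\binom nd$. Up to duality,
Corollary~\ref{C:bound} leaves the following possibilities:
\begin{gather*}
\om\geq\om_1+\om_2;\qquad\om\geq\om_2+\om_{n-1}\ (n\leq7);\qquad
\om\geq\om_3+\om_5\ (n=6);\\
\om=\om_3\ (n\geq10);\qquad\om=\om_4\ (n=9,10).
\end{gather*}
In each of them we contradict Theorem~\ref{T:chow} by a choice of $S$.

(a) Let $\om\geq\om_1+\om_2$ and $n\geq7$, or $\om=\om_3$ and $n\geq12$. Put
$m=n-3$, and denote the last three coordinates by $e'_1,e'_2,e'_3$. Let $S$ be
the maximal torus of the corresponding $SL_3$. Then $C_G(S)/S$ is isogenous to
$\mathbb G_m\times SL_m$. The weights $e_1+e_2+e_3$ and $e'_1+e'_2+e'_3$ lie in
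summands $M_0$ and $M_1$ of $V^S$ on which $\mathbb G_m$ acts with opposite
signs.

The $SL_m$-module $M_0$ has the weight $\om_1+\om_2$ (with $m\geq4$) or $\om_3$
(with $m\geq9$). By Theorem~\ref{T:GL}, no irreducible module of dimension at
most $\dim SL_m$ has such a weight. So $M_0$ has a stable vector by
Lemma~\ref{L:stable}. The module $M_1$ has a nonzero vector of weight zero for
$SL_m$, and its orbit is closed. By the Hilbert-Mumford criterion, the sum of
the two vectors is stable for $\mathbb G_m\times SL_m$.

For $\la$ in $S$ we have $R_\la/2\leq3m+3$. Order its last three entries
decreasingly. The $\binom m2+m$ weights $e_i+e_j+e'_3$ and $e_i+e'_2+e'_3$ are
negative. If $\om\geq\om_1+\om_2$, so are the $2m$ weights $2e_i+e'_3$ and
$e_i+2e'_3$. In both cases $\delta(\la)\geq3$.

In (b)--(e) no root vanishes on $S$, and we use Remark~\ref{R:regular}.

(b) Let $\om\geq\om_1+\om_2$ and $n=6$. Let $S$ be the torus of
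$SL_3\times SL_3$, defined by the opposite weights $\sum e_i$ and $\sum e'_i$.
Restricted to $S$, the weights of $V$ include all the roots and, besides them,
the sets $\{2e_i+e'_j\}$ and $\{e_i+2e'_j\}$. Each of these sets splits,
according to $i-j\bmod3$, into three triples with sum zero. A cocharacter
$\la\ne0$ vanishes identically on at most one of the three. So
$\delta(\la)\geq4$.

(c) Let $\om=\om_3$ and $n=10$. Let $S$ be the torus of $G_2\times SL_3$, acting
on $E=E_7\oplus E_3$. Index the first seven coordinates by the weights
$0,\pm a,\pm b,\pm c$ of $E_7$, where $a+b+c=0$. The required relation has
coefficient $2$ at $e_a+e_b+e_c$ and at $e_{-a}+e_{-b}+e_{-c}$, coefficient $1$
at $e_0+e_a+e_{-a}$ and its two analogues, and coefficient $3$ at $\sum e'_i$.
As characters of $S$,
$$\wedge^2E_7=E_7+\g_2,\qquad\wedge^3E_7=E_7+S^2E_7.$$
Hence $V-\g=\g_2\otimes E_3-\g_2-\mathfrak{sl}_3$ up to zero weights. If $\la$
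is trivial on $E_3$, this gives $\delta(\la)\geq10$. Otherwise let
$x_1\geq x_2\geq x_3$ be its values on $E_3$. For any $t\geq0$, the number
$x_3-t$ and one of $x_3+t$, $x_2-t$ are negative. The weights of $\g_2$ form
seven opposite pairs, so $\delta(\la)\geq14-6-3$.

(d) Let $\om\geq\om_3+\om_5$ and $n=6$, or $\om\geq\om_2+\om_6$ and $n=7$, or
$\om=\om_4$ and $n=10$. Let $S$ be the torus of $Sp_6$, $SO_7$, $Sp_{10}$
respectively. Index the coordinates symmetrically about $0$ and put
$u_a=e_a+e_{-a}$. The required weights are the $u_a$ in the first case, $e_0$
and the $u_a-e_0$ in the second, and the $u_a+u_b$ in the third. Every
$\la\ne0$ in $S$ has $-\la\in W\la$ and $R_\la\geq4n-6$. By
Lemma~\ref{L:count}(3), $\nu(V)\leq73$, $99$, $201$ respectively. But
$\nu(V)\geq75$, $112$, $210$.

(e) Five cases remain. Let $S$ be the image of the cocharacter $\la$ with
entries $\pm1,\dots,\pm\lfloor n/2\rfloor$, and also $0$ if $n$ is odd. Index
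the coordinates by these entries. Write $[a,b,\dots]$ for $e_a+e_b+\cdots$ and
$[a,b;c]$ for $e_a+e_b-e_c$. A star means that the weight with all indices
negated is added. Each sum below is a multiple of $\sum e_a=0$, and the weights
in it span the annihilator of $\la$.
\begin{itemize}
\item $n=5$, $\om\geq\om_1+\om_2$: $[1,1,-2]^*+[0,1,-1]+2[0,2,-2]$.
\item $n=5$, $\om\geq\om_2+\om_4$: $[2,-1;1]^*+[1,-1;0]+2[0]$.
\item $n=6$, $\om\geq\om_2+\om_5$:
$[1,2;3]^*+2[3,-1;2]^*+[3,-2;1]^*+2[2,-1;1]^*$.
\item $n=9$, $\om=\om_4$: $2[0,1,2,-3]^*+2[0,1,3,-4]^*+[1,4,-2,-3]^*
+2[2,-2,4,-4]+\sum_{0<a<b}[a,-a,b,-b]$.
\item $n=11$, $\om=\om_3$: $2[1,2,-3]^*+2[1,3,-4]^*+4[1,4,-5]^*+4[2,3,-5]^*
+\sum_{a>0}c_a[0,a,-a]$, where $(c_a)=(1,3,1,3,1)$.
\end{itemize}
For both $\la$ and $-\la$ there are at least $13$, $15$, $29$, $57$, $76$
negative weights, while $R/2=10$, $10$, $15$, $36$, $55$. So
$\delta(\pm\la)\geq3$. We have shown that no unlisted module is coregular.

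\section{Listed modules and the end of the proof of Theorem~\ref{T:main}}
\label{S:listed}

In characteristic $0$ the next lemma is due to G.~Kempf \cite{Kempf}.

\begin{lemma}\label{L:dim2}
If $\dim V\git G\leq2$, then $V$ is coregular.
\end{lemma}
\begin{proof}
The ring $k[V]^G$ is graded and factorial, and its prime elements remain prime
in $k[V]$. Only dimension $2$ needs an argument. Suppose that the ring is not
polynomial. By S.~Mori's classification \cite{Mori}, it contains pairwise
nonassociate homogeneous primes with $x^a+y^b+z^c=0$. Here $a,b,c\geq2$ are
pairwise coprime, and $x^a/y^b$ generates the field
$k(V)^{G\times\mathbb G_m}$.

If $p\,|\,c$, then $x^{a-1}$ divides $dy\ne0$. Comparing degrees gives
$1/a+1/b>1$, which is false. So by symmetry $p\nmid abc$. Now $z^{c-1}$ divides
$ay\,dx-bx\,dy\ne0$, and hence $1/a+1/b+1/c>1$. Thus $\{a,b,c\}=\{2,3,5\}$ and
$p\geq7$. Pull back the icosahedral cover of $\mathbb P^1$ along $x^a/y^b$. By
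Abhyankar's lemma and purity we get an \'etale Galois cover of $V$ of degree
prime to $p$, which must split. This is impossible, since
$k(V)^{G\times\mathbb G_m}$ is algebraically closed in $k(V)$.
\end{proof}

By the tables of generic stabilizers in \cite{GL}, this lemma covers all listed
modules except the adjoint ones and
\begin{gather*}
(Spin_n,2e_1),\quad(C_4,\om_4),\quad(A_7,\om_4),\quad(D_8,\om_8),\\
(C_n,\om_2),\quad(A_8,\om_3),\quad(C_4,\om_3).
\end{gather*}
Most of these reduce to finite groups, as in \`E.~B.~Vinberg's theory \cite{Vin}.

\begin{lemma}\label{L:cartan}
For a simply connected group $H$, let $\tor$ be the Lie algebra of a maximal
torus and $\z$ the centre of $\h$. In the following cases
$k[V]^G\simeq k[\car]^\Gamma$.
\begin{enumerate}
\item $\om$ is the highest root, $H=G$, $\car=\tor/\z$, $\Gamma=W(H)$.
\item $p\ne2$, $V$ is $(Spin_n,2e_1)$, $(C_4,\om_4)$, $(A_7,\om_4)$ or
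$(D_8,\om_8)$, the group $H$ is $SL_n$, $E_6$, $E_7$ or $E_8$ respectively,
$\car=\tor/\z$, $\Gamma=W(H)$.
\item $V$ is $(C_n,\om_2)$, $n\geq3$, $H=SL_n$, $\car=\tor/\z$, $\Gamma=S_n$.
\item $p\ne3$, $V$ is $(A_8,\om_3)$, and $\car$ is the reduction of the
reflection module of the Shephard-Todd group $\Gamma=G_{32}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1)--(3) we have $V=V'/\z$ for a module $V'\supseteq\tor$. It suffices to
show that restriction gives $k[V']^G\simeq k[\tor]^\Gamma$, and then to take
invariants of the translations by $\z$. In (1), $V'=\h$, and this is the
Chevalley restriction theorem, see \cite[\S3]{GG22}.

In (2), $V'$ is the $(-1)$-eigenspace of the Chevalley involution $\theta$, and
$G$ acts through $H^\theta$. For general $t\in\tor$ we have
$V'=\tor+[\h^\theta,t]$, so restriction is injective. Its image lies in
$k[\tor]^\Gamma$, because the reflections lift to $H^\theta$. It is onto by the
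restriction theorem for $H$.

In (3), $V'$ is the space of traceless alternating forms. A general one is
conjugate to an element of $\tor$. The coefficients of the Pfaffian
characteristic polynomial restrict to the elementary symmetric functions, which
generate $k[\tor]^\Gamma$.

In (4), take $H=E_8$ and $w\in W(H)$ with $1+w+w^2=0$. Let $\theta$ be a lift
of $w$ of order $3$. Then $H^\theta$ has type $A_8$, $V$ is an eigenspace of
$\theta$, and $\car=V\cap\tor$. The centralizer $\Gamma=G_{32}$ of $w$ lifts to
$H^\theta$, since $1-w$ is surjective on the torus. Roots $\alpha$ and
$w\alpha$ are independent modulo $p$, so no root vanishes on $\car$. Thus a
general $c\in\car$ is regular, and $V=\car+[\g,c]$. So the map
$\car/\Gamma\to V\git G$ is dominant and separable. It is generically
injective: general fibres of $\pi$ are orbits by Lemma~\ref{L:stable}, and an
element of $H^\theta$ taking $c$ into $\car$ normalizes the torus. It is
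finite, because the invariants of $H$ have no common zero on
$\car\setminus\{0\}$. As $V\git G$ is normal, it is an isomorphism.
\end{proof}

By the classification in \cite{KM}, the following groups $\Gamma$ have
nonpolynomial invariants on $\car$:
\begin{itemize}
\item $S_n$ in dimension $n-2$, where $p\,|\,n$ and $n\geq5$;
\item for $p=2$, the images $O_6^-(2)$, $Sp_6(2)$, $O_8^+(2)$, $GU_4(2)$ of
$W(E_6)$, $W(E_7)$, $W(E_8)$, $G_{32}$;
\item for $p=3$, the groups $W(F_4)=O_4^+(3)$, $W(E_6)\subset O_5(3)$,
$W(E_7)$ and $W(E_8)$;
\item for $p=5$, the groups $W(E_8)$ and $G_{32}$.
\end{itemize}
For $p=2$, the pair $(\car,\Gamma)$ of type $D_n$ gives the same linear group as
that of type $A_{n-1}$. In all other cases of Lemma~\ref{L:cartan} the
invariants are polynomial. This follows from \cite{Dem}, from the
Chevalley-Shephard-Todd theorem for $G_{32}$ with $p\geq7$, or from
Lemma~\ref{L:dim2}. We obtain exactly the conditions in Table~\ref{Tab}. Four
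modules are left.

\begin{lemma}
The modules $(A_7,\om_4)$ and $(D_8,\om_8)$ for $p=2$, and $(A_8,\om_3)$ for
$p=3$, are coregular.
\end{lemma}
\begin{proof}
We use Kostant's slice. Let $H$ be adjoint of type $E_7$, $E_8$, $E_8$
respectively, and grade $\h=\bigoplus\h(i)$ by height. The roots of height
divisible by $p$ form the root system of $G$, and
$V=\bigoplus_{i\equiv1\ (p)}\h(i)$. All this is defined over $\Z$. In
characteristic $0$ the invariants are polynomial, and their degrees are the
degrees of $W(H)$ divisible by $p$ \cite{Vin}.

Let $e\in\h(1)$ be the sum of the simple root vectors. The subspace $V_{\leq1}$
is stable under the negative Borel subgroup $B$ of $G$. In characteristic $0$
we have $[\g,e]+V_{\leq1}=V$, so the proper map $G\times^BV_{\leq1}\to V$ is
surjective. By specialization it is surjective over $k$. Let $\mathfrak u$ be a
graded complement to $[\g,e]\cap V_{<0}$ in $V_{<0}$. The $T$-orbit of $e$ is
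dense in $\h(1)$. By induction on the height, every element of $e+V_{<0}$ is
$B$-conjugate to an element of $e+\mathfrak u$. So $k[V]^G$ embeds in
$k[e+\mathfrak u]$. The embedding is graded if the coordinates on $\h(-i)$ are
given degree $i+1$.

By T.~A.~Springer's table of elementary divisors \cite[2.6]{Spr}, the map
$\ad e\colon\h(i)\to\h(i+1)$ is surjective over $k$ when $i>0$ is prime to $p$.
Its transpose $\h(-i-1)\to\h(-i)$ is then injective. So the degrees of the
coordinates on $\mathfrak u$ are exactly the degrees of $W(H)$ divisible by
$p$. The dimension of the space of invariants of a given degree cannot drop
under reduction modulo $p$. Hence the embedding is an isomorphism.
\end{proof}

\begin{lemma}
For $p=3$ the module $(C_4,\om_3)$ is coregular, with basic invariants of
degrees $8$, $12$, $16$, $20$.
\end{lemma}
\begin{proof}
Let $E=k^8$, with invariant bivector $\Omega$ and contraction
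$\partial\colon\wedge^3E\to E$. Then $V=\ker\partial/(\Omega\wedge E)$. It has
dimension $40$ and carries an invariant symplectic form $\langle\,,\rangle$.
Let $m\colon V\to\g^*\simeq\g$ be the quadratic moment map. For
$\xi\in\mathfrak{sp}_8$ acting on $\wedge^3E$ by $\rho(\xi)=\xi_1+\xi_2+\xi_3$,
the operator
$$M(\xi)=\tfrac13\bigl(\rho(\xi)^3-\rho(\xi^3)\bigr)
=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$$
is defined over $\Z$. It preserves the saturated sublattices $\ker\partial$ and
$\Omega\wedge E$, so it acts on $V$. We get invariants
$$g_1=\langle M(m(v))v,v\rangle,\qquad g_2=\langle M(m(v))^3v,v\rangle$$
of degrees $8$ and $20$. Let $-c_6$ and $c_8$ be the coefficients of $t^2$ and
$1$ in the characteristic polynomial of $m(v)$ on $E$. Put $I=k[V]^G$ and
$I'=k[c_6,c_8,g_1,g_2]$. We shall prove that $I=I'$.

Consider the mutually orthogonal weights
$$\mu_1=(0,1,1,1),\ \mu_2=(-1,0,1,-1),\ \mu_3=(-1,-1,0,1),\ \mu_4=(-1,1,-1,0).$$
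Restrict the invariants to the sum of the weight spaces of the $\pm\mu_i$, with
symplectic coordinates $x_{\pm i}$. They become polynomials in
$y_i=x_ix_{-i}$. No two of these weights differ by a root. So, after scaling,
$m(v)=\operatorname{diag}(h,-h)$ with $h=\sum y_i\mu_i$. The image and the
kernel of $y\mapsto h$ both equal the plane $K\subset k^4$ spanned by the
$\mu_i$. The functions $\pm h_1,\dots,\pm h_4$ are the eight nonzero
$\F_3$-linear forms on $K$. Thus $c_6$ and $c_8$ restrict to the Dickson
invariants of $GL_2(\F_3)$, and $c_8=L^2$ with $L=h_1h_2h_3h_4$. After scaling,
$$g_1=\sum a_iy_i,\qquad g_2=\sum a_i^3y_i,\qquad a_i=L/h_i.$$

From $\mu_i\cdot h=0$ one computes $\mu_j\cdot(a_1,\dots,a_4)=-h_j^3$ for
$j=1,2$. Hence along the fibres of $y\mapsto h$ the affine functions $g_1,g_2$
have determinant $(h_1h_2^3-h_1^3h_2)^3=\pm L^3$. It follows that
$$k[y][L^{-1}]=k[K][L^{-1}][g_1,g_2].$$
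So the four invariants are algebraically independent. As $I$ is a domain of
dimension $4$, restriction is injective on $I$. Every element of $GL_2(\F_3)$
permutes the $\pm h_i$, so it is induced by an element of $W$ permuting the
$\pm\mu_i$. By Dickson's theorem, $I\subseteq I'[c_8^{-1}]$, and $c_8$ is
irreducible, hence prime, in $I$.

It remains to show that the prime ideal $\mathfrak p=c_8I\cap I'$ equals
$c_8I'$. On the hyperplane $h_1=0$ we have $c_6=a_1^2$, $g_1=a_1y_1$ and
$g_2=a_1^3y_1$. So $\mathfrak p$ is either $(c_8)$ or $(c_8,g_2-c_6g_1)$. In
the second case $f=(g_2-c_6g_1)/c_8$ is a nonzero invariant of degree $4$.

Let $V_\pm$ be the sum of the weight spaces of $\pm e_1$ and
$\pm e_1+e_i-e_j$, $i,j\geq2$. For the $SL_3$ with roots $e_i-e_j$, each of
them is the module $\mathfrak{psl}_3$, with an invariant quadratic form $Q$.
Its symmetric square is the sum of the Steinberg module and a trivial module.
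The restriction of $f$ to $V_+\oplus V_-$ has bidegree $(2,2)$, so it is a
combination of $Q(v_+)Q(v_-)$ and $\langle v_+,v_-\rangle^2$. This gives
$f\equiv\gamma_1h_1^2\pmod{y_1}$ for a constant $\gamma_1$. By symmetry,
$f\equiv\gamma_jh_j^2\pmod{y_j}$ for all $j$. The coefficients of the $y_i^2$
show that all the $\gamma_j$ are equal. The monomial $y_1y_2$ has opposite
nonzero coefficients in $h_3^2$ and $h_4^2$, so all the $\gamma_j$ vanish.
Hence $f=0$, a contradiction. Therefore $I=I'$.
\end{proof}

All the entries of Table~\ref{Tab} have now been decided, and
Theorem~\ref{T:main} is proved.

\end{document}
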